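\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\title{Integrality Gaps and Approximation Algorithms for 2-CSPs\\ at the Log-Density Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the Lasserre (sum-of-squares) hierarchy approximates Max 2-CSP in terms of the size $N$, the number of variables times the size of the alphabet. The log-density framework of Chlamt\'a\v{c}, Manurangsi, Moshkovitz and Vijayaraghavan predicts the ratio $N^{1/4}$, whereas the best Lasserre gap we know of is their $N^{1/8-\eps}$. We show that the hierarchy fails all the way up to the predicted threshold, and we determine how the gap depends on the level when the constraint graph is random.
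\begin{enumerate}
\item For every $r$, the $r$-level Lasserre hierarchy has an integrality gap of $\Omega((N/r)^{1/4}/\log N)$ for Max 2-CSP, with perfect completeness and on a random constraint graph.
\item This is tight. On a random constraint graph with arbitrary constraints, any solution of value $1$ at level $O(r\log N)$ can be rounded to a labeling of value $(r/N)^{1/4}N^{-\eps}$.
\end{enumerate}
The same construction gives $r$-level gaps of $\tilde\Omega((N/r)^{1/6})$ for Label Cover, which improves the exponent $1/8$, and $\tilde\Omega((M/r)^{1/4})$ for Red-Blue Set Cover with $M$ sets. It uses subspace predicates, as Chen did for dispersers, but with a fresh random subspace at every vertex.
\end{abstract}

\section{Introduction}
This paper concerns constraint satisfaction problems (CSPs) on two variables over large alphabets. Throughout, $G=(V_1,V_2,E)$ is a bipartite graph. We write $G(n_1,n_2,p)$ for the random bipartite graph with sides of sizes $n_1,n_2$ in which each edge appears independently with probability $p$. We consider the following problems.

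\begin{definition}
An instance of \emph{Max 2-CSP} consists of a constraint graph $G$, an alphabet $\Sigma_v$ for each vertex $v$, and a relation in $\Sigma_u\times\Sigma_v$ for each edge $(u,v)$. The value of a labeling $x\in\prod_v\Sigma_v$ is the fraction of edges whose relation it satisfies. The size of the instance is $N=(|V_1|+|V_2|)\cdot\max_v|\Sigma_v|$. It is an instance of \emph{Label Cover} if the relation on each edge $e=(u,v)$ is the graph of a map $\pi_e:\Sigma_u\to\Sigma_v$.
\end{definition}

\begin{definition}
An instance of \emph{Red-Blue Set Cover} is a list of $M$ sets of red and blue elements. The task is to choose sets that cover every blue element and as few red elements as possible.
\end{definition}

Many hardness of approximation results start from Label Cover or Max 2-CSP, so it is important to know how the best approximation ratio for them grows with $N$. Charikar, Hajiaghayi and Karloff \cite{CHK11} achieve $O(N^{1/3})$ for Max 2-CSP.

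Chlamt\'a\v{c}, Manurangsi, Moshkovitz and Vijayaraghavan \cite{CMMV17} proposed an answer by adapting the log-density framework for Densest $k$-Subgraph \cite{BCCFV10}. Consider a random constraint graph with $n$ vertices and degree $n^{\alpha}$. Let the left alphabet have size $K$, and on each edge let every right label be compatible with $K^{\gamma}$ left labels. Counting small trees detects a planted solution when $\gamma<\alpha$ for Max 2-CSP, and when $\gamma<2\alpha$ for Label Cover. The framework suggests that efficient algorithms cannot pass these thresholds. A random instance has value about $1/\min\{n^\alpha,K^{1-\gamma}\}$, so the predicted ratios are $N^{1/4}$ for Max 2-CSP and $N^{3-2\sqrt2}\approx N^{0.172}$ for Label Cover. The same paper gives polynomial time algorithms that come within $N^{\eps}$ of these ratios on \emph{semi-random} instances, where the graph is random and the constraints are arbitrary.

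The matching lower bounds in the Lasserre hierarchy were left open. In \cite{CMMV17} (see also \cite{Man15}) the gap is $N^{1/8-\eps}$ for $N^{\Omega(\eps)}$ levels, and we are not aware of a better one for either problem. Our first result reaches the threshold for Max 2-CSP (the formal statements are in Sections \ref{sec:gaps} and \ref{sec:alg}).

\begin{theorem}[Informal Statement]\label{thm:i-csp}
For all $N$ and $r$ there is a Max 2-CSP instance of size at most $N$, on a random constraint graph, such that:
\begin{enumerate}
\item the $r$-level Lasserre hierarchy has value $1$,
\item every labeling has value $O((r/N)^{1/4}\log N)$.
\end{enumerate}
\end{theorem}

For $r=N^{o(1)}$ this matches the semi-random algorithm of \cite{CMMV17}. We extend that algorithmic result to all levels, which shows that the dependence on $r$ is also right.

\begin{theorem}[Informal Statement]\label{thm:i-alg}
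Fix $\eps>0$. With high probability over $G\sim G(n,n,p)$, the following holds for every choice of constraints on $G$. If the hierarchy has value $1$ at level $O(r\log n)$, then a labeling of value $(r/N)^{1/4}N^{-\eps}$ exists, and it can be found in time $N^{O(r\log n)}$.
\end{theorem}

Thus, for every $r\ge\log^2N$, the largest $r$-level gap with perfect completeness on random constraint graphs is $(N/r)^{1/4}N^{\pm o(1)}$. For Label Cover we raise the exponent from $0.125$ to $1/6\approx0.167$, a little short of the predicted $0.172$.

\begin{theorem}[Informal Statement]\label{thm:i-lc}
For all $N$ and $r$ there is a Label Cover instance of size at most $N$ on which the $r$-level Lasserre hierarchy has value $1$ and every labeling has value $O((r/N)^{1/6}\log N)$.
\end{theorem}

In fact the hierarchy fails on the entire hard side of both thresholds whenever $K\ge n$ (Theorem \ref{thm:curve}).

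For Red-Blue Set Cover, Chlamt\'a\v{c}, Makarychev and Vakilian \cite{CMV23} gave an $\tilde O(M^{1/3})$-approximation and proved $M^{1/4-\eps}$ hardness under the Dense-vs-Random conjecture. We obtain this exponent unconditionally in the Lasserre hierarchy.

\begin{theorem}[Informal Statement]\label{thm:i-rb}
For Red-Blue Set Cover with $M$ sets, the $r$-level Lasserre hierarchy has an integrality gap of $\tilde\Omega((M/r)^{1/4})$.
\end{theorem}

A related construction is Chen's integrality gap for dispersers \cite{Chen15}. There, one side of a random bipartite graph is identified with the pairs (variable, value), and each vertex on the other side is read as a constraint whose predicate is a small pairwise independent subspace. A Lasserre solution of this CSP selects an exact number of pairs, and it contains whole neighborhoods far more often than any true assignment of lists to the variables does. We use the same dictionary for Red-Blue Set Cover. In all our instances, every vertex receives its own random subspace. Dense subgraphs then need not be absent. It is enough that none of them carries a linear dependency, and this holds up to the log-density threshold.

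Several ingredients come from earlier work. The passage from expansion of a linear system to a Lasserre solution is due to Grigoriev \cite{Gri01} and Schoenebeck \cite{Sch08}. It was extended to subspace predicates by Tulsiani \cite{Tul09} and to polynomial alphabets in \cite{BCGVZ12,Man15,CMMV17}. For fixed alphabets, the role of $t$-wise independence is explained in \cite{KMOW17,CDX26}. Kocurek and Manohar \cite{KM25} showed that for $k$-LIN the density needed for refutation grows with the size of the field, and the cancellation of random coefficients that we exploit is the same effect. Gaps at the log-density threshold are known for Densest $k$-Subgraph, in the Sherali--Adams hierarchy \cite{CM18} and, by pseudo-calibration, in the sum-of-squares hierarchy \cite{JPRX23}. Those solutions describe a set of vertices, not one label per variable, so they do not give gaps with perfect completeness for CSPs. Our algorithm combines the caterpillars of \cite{BCCFV10,CMMV17} with rounding by conditioning \cite{BRS11,RT12}, in the multiplicative form used for dense CSPs in \cite{MR17}.

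Section \ref{sec:prelim} sets up notation and outlines the proofs. Section \ref{sec:gaps} proves Theorems \ref{thm:i-csp}, \ref{thm:i-lc} and \ref{thm:i-rb}, and Section \ref{sec:alg} proves Theorem \ref{thm:i-alg}.

\subsection{Discussion}
Theorem \ref{thm:i-alg} needs a random constraint graph and perfect completeness. On arbitrary graphs, the best exponent for Max 2-CSP remains open: our lower bound is $1/4$ and the algorithm of \cite{CHK11} gives $1/3$.

We do not reach $3-2\sqrt2$ for Label Cover. The parameters that attain this exponent have $K<n$. In that range our proof needs $K^\gamma>n^{2\alpha}$, which is stronger than $\gamma>2\alpha$. We do not know whether $1/6$ or $3-2\sqrt2$ is the right exponent for semi-random instances.

Like other gaps in the style of \cite{Gri01,Sch08}, our instances are linear systems, so Gaussian elimination refutes their perfect satisfiability. The lower bounds are statements about the hierarchy only. They also do not transfer directly to Densest $k$-Subgraph or Min $k$-Union, where a solution can profit from taking many labels of one variable.

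\section{Preliminaries}\label{sec:prelim}
Logarithms and entropies are in base $2$. We write $1_e$ for the indicator that a labeling satisfies the edge $e$, and $x_S$ for the restriction of $x$ to a set $S$ of vertices.

\subsection{Proof Overview}
Give each vertex a label from a vector space of size $K$ over $\F_2$. On each edge of a random graph of degree $\Delta=pn$, impose $\log q$ random linear equations between the two labels. If $\Delta$ is a little larger than $q$, no labeling has value much above $1/q$. On the other hand, the hierarchy has value $1$ as long as no small set of edges has a linear combination in which almost all variables cancel.

With one fixed pairwise independent subspace at every vertex, one would rule out such combinations by ruling out all small subgraphs of minimum degree $3$. This needs $\Delta<n^{1/3}$. With random subspaces we can count combinations instead. Each vertex can be chosen in $n$ ways and cancels with probability about $1/K$. Each edge is present with probability $p$ and offers $q$ combinations. A pattern with $v$ vertices and $m$ edges therefore occurs about $(n/K)^v(pq)^m$ times. When $n=K$, this is small for all patterns at once if $\Delta q<n$. Taking $\Delta\approx q$ gives $n\approx K\approx q^2$ and $N\approx q^4$. For Label Cover the right alphabet has size only $q$, and the same count leads to $n\approx K\approx q^3$.

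For the algorithm, we condition on the labels of about $r\log n$ vertices so that unrelated vertices have almost independent labels. If many edges now have mutual information at most $\log g$, independent rounding gives value about $1/g$. Otherwise we look at a caterpillar whose leaves are almost unrelated. Their labels are almost independent, so their joint entropy is large. But the caterpillar describes them cheaply, because every edge saves $\log g$ bits. For $g>(N/r)^{1/4}N^{\eps}$ the two estimates contradict each other.

\subsection{Lasserre Hierarchy}
Let $\cF_k$ be the linear span of the real functions of the labeling that depend on at most $k$ vertices. An \emph{$r$-level solution} \cite{Las01} is a linear map $\pE:\cF_{2r}\to\mathbb{R}$ with
\[
\pE[1]=1\qquad\text{and}\qquad \pE[f^2]\ge0\quad\text{for all }f\in\cF_r .
\]
Its value is the average of $\pE[1_e]$ over the edges. It is \emph{perfect} if $\pE[(1-1_e)f]=0$ for every edge $e$ and every $f\in\cF_{2r-2}$. A perfect solution has value $1$.

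This is the usual relaxation in the variables $X_{v,a}=1_{x_v=a}$. A polynomial of degree $k$ in them lies in $\cF_k$, and the equations $X_{v,a}^2=X_{v,a}$ and $\sum_aX_{v,a}=1$ hold identically. For $|S|\le r$, the numbers $\mu_S(a)=\pE[1_{x_S=a}]$ form a probability distribution, and these distributions agree on intersections.

For a general $\{0,1\}$ program with linear constraints $P\ge0$, an $r$-level solution is a linear functional on polynomials of degree at most $2r+1$, taken modulo the Boolean equations. It must satisfy $\pE[1]=1$, $\pE[f^2]\ge0$ and $\pE[Pf^2]\ge0$ for all $f$ of degree at most $r$.

\subsection{Random Subspaces}
All our gaps come from one distribution.

\begin{definition}\label{def:model}
Let $q=2^b\ge2$, and let $K_i=2^{w_i}\ge q$ for $i=1,2$. The instance $\Phi(n_1,n_2,p,K_1,K_2,q)$ has constraint graph $G\sim G(n_1,n_2,p)$, and the vertices of $V_i$ have alphabet $\F_2^{w_i}$. For each pair $e=(u,v)\in V_1\times V_2$, choose matrices $A_{e,u}\in\F_2^{b\times w_1}$ and $A_{e,v}\in\F_2^{b\times w_2}$ of rank $b$ and a vector $c_e\in\F_2^b$, uniformly and independently. If $e$ is an edge, its constraint is
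\[
A_{e,u}x_u+A_{e,v}x_v=c_e .
\]
\end{definition}

As $x_u$ varies, the tuple $(A_{e,u}x_u)_{e\ni u}$ ranges over a random subspace, which is the predicate at $u$. If $K_2=q$, then $A_{e,v}$ is invertible and $\Phi$ is a Label Cover instance.

A \emph{combination} is a tuple $\chi=(\chi_e)_{e\in E}$ with $\chi_e\in\F_2^b$. Its weight $|\chi|$ is the number of edges with $\chi_e\ne0$, and it \emph{touches} the endpoints of these edges. Its \emph{boundary} $\partial\chi$ is the tuple with entries
\[
(\partial\chi)_v=\sum_{e\ni v}A_{e,v}^{\top}\chi_e .
\]
For a tuple $\xi=(\xi_v)_v$, let $\|\xi\|$ be the number of vertices with $\xi_v\ne0$. Summing the constraints with coefficients $\chi$ gives the equation $\langle\partial\chi,x\rangle=\langle\chi,c\rangle$.

\begin{fact}\label{fact:cancel}
Fix $\chi$, and let $v\in V_i$ be a vertex that it touches. If exactly one edge at $v$ has $\chi_e\neq0$, then $(\partial\chi)_v\ne0$. In all cases $\Pr[(\partial\chi)_v=0]\le2/K_i$ over the choice of the matrices, and these events are independent for different $v$.
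\end{fact}
\begin{proof}
If $\chi_e\ne0$, then $A_{e,v}^\top\chi_e$ is uniform over the $K_i-1$ nonzero vectors. Condition on the other matrices at $v$, and use $1/(K_i-1)\le2/K_i$. Different vertices use different matrices.
\end{proof}

\section{Integrality Gaps}\label{sec:gaps}
The following lemma supplies the Lasserre solutions for all three problems.

\begin{lemma}\label{lem:main}
Let $\Phi=\Phi(n_1,n_2,p,K_1,K_2,q)$ and $L=\log(n_1n_2K_1K_2)$. For $s\ge1$ and $\lambda\in[0,1]$ define
\[
\theta=p\,q^{\lambda}\prod_{i=1}^2\max\Big\{\frac{n_i}{K_i^{\lambda}},\,s\Big\}^{1/2}.
\]
If $\theta\le10^{-5}$, then with probability at least $1-1400\,\theta$ the instance $\Phi$ has a perfect $r$-level solution for every integer $1\le r\le s/(6L)$.
\end{lemma}

The parameter $\lambda$ is needed only when the alphabet is larger than the graph. The lemma follows at once from two claims. Call $\Phi$ \emph{expanding} if
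\[
|\chi|\le L\,\|\partial\chi\|\qquad\text{for every combination $\chi$ with }|\chi|\le s .
\]

\begin{claim}\label{cl:expand}
If $\theta\le10^{-5}$, then $\Phi$ is expanding with probability at least $1-1400\,\theta$.
\end{claim}

\begin{claim}\label{cl:gs}
If $\Phi$ is expanding and $1\le r\le s/(6L)$, then $\Phi$ has a perfect $r$-level solution.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:expand}]
Suppose that $\chi$ has weight $m\le s$ and $\|\partial\chi\|<m/L$. Let it touch $v_i$ vertices of $V_i$, so that $1\le v_i\le m$. By Fact \ref{fact:cancel}, a touched vertex with zero boundary meets at least two of the $m$ edges. Hence
\begin{equation}\label{eq:vi}
v_i\le m/2+m/L\qquad(i=1,2).
\end{equation}
Fix $m,v_1,v_2$ satisfying these conditions. We bound the probability that such a $\chi$ exists.

Let $X$ be the expected number of sets of $m$ edges of $G$ that touch $v_1$ and $v_2$ vertices. Using $\binom nk\le(en/k)^k$ and then $v_i\le m$,
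\[
X\le\binom{n_1}{v_1}\binom{n_2}{v_2}\binom{v_1v_2}{m}p^m
\le e^{3m}\Big(\frac pm\Big)^m\prod_in_i^{v_i}v_i^{m-v_i}
\le(e^3pm)^m\prod_i\Big(\frac{n_i}{m}\Big)^{v_i}.
\]

Now fix such a set of $m$ pairs. It is the support of at most $q^m$ combinations. There are at most $2^{v_1+v_2}\le4^m$ choices for the set $B$ of touched vertices with nonzero boundary, and $|B|<m/L$. By Fact \ref{fact:cancel}, the boundary vanishes outside $B$ with probability at most
\[
2^{v_1+v_2}(K_1K_2)^{|B|}\prod_iK_i^{-v_i}\le8^m\prod_iK_i^{-v_i}.
\]
So the set supports a violating combination with probability at most $\min\{1,Y\}\le Y^\lambda$, where $Y=(32q)^m\prod_iK_i^{-v_i}$. The matrices are independent of $G$. Therefore the probability we want is at most
\[
XY^\lambda\le(32e^3pq^\lambda m)^m\prod_i\rho_i^{v_i},
\qquad\text{where }\rho_i=\max\Big\{1,\frac{n_i}{mK_i^\lambda}\Big\}.
\]
Since $1\le\rho_i\le n_i$, inequality \eqref{eq:vi} gives
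\[
\prod_i\rho_i^{v_i}\le(\rho_1\rho_2)^{m/2}(n_1n_2)^{m/L}\le2^m(\rho_1\rho_2)^{m/2}.
\]
Also $m\rho_i\le\max\{n_i/K_i^\lambda,s\}$. Hence $XY^\lambda\le(64e^3\theta)^m$.

There are at most $m^2$ pairs $(v_1,v_2)$ for each $m$, and $\sum_{m\ge1}m^2(64e^3\theta)^m\le1400\,\theta$ when $\theta\le10^{-5}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:gs}]
This is the argument of \cite{Gri01,Sch08}, with degree measured in vertices. The characters $\varphi_\xi(x)=(-1)^{\langle\xi,x\rangle}$ with $\|\xi\|\le k$ form a basis of $\cF_k$.

Call $\xi$ \emph{derivable} if $\|\xi\|\le2r$ and $\xi=\partial\chi$ for some $\chi$ with $|\chi|\le s$. By expansion, such a $\chi$ has $|\chi|\le2rL\le s/3$. It is unique, because the sum of two candidates has weight at most $s$ and zero boundary, and so is zero. Put $\sigma(\xi)=(-1)^{\langle\chi,c\rangle}$ if $\xi$ is derivable and $\sigma(\xi)=0$ otherwise. Adding the two combinations shows:
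\begin{itemize}
\item[$(*)$] If $\xi$ and $\xi'$ are derivable and $\|\xi+\xi'\|\le2r$, then $\xi+\xi'$ is derivable and $\sigma(\xi+\xi')=\sigma(\xi)\sigma(\xi')$.
\end{itemize}
Define $\pE[\varphi_\xi]=\sigma(\xi)$ for $\|\xi\|\le2r$. Then $\pE[1]=1$.

On the tuples with $\|\xi\|\le r$, write $\xi\sim\xi'$ if $\xi+\xi'$ is derivable. By $(*)$ this is an equivalence relation. Choose a representative $\xi_{\mathcal C}$ of each class $\mathcal C$. By $(*)$ again, $\sigma(\xi+\xi')=\sigma(\xi+\xi_{\mathcal C})\sigma(\xi'+\xi_{\mathcal C})$ for $\xi,\xi'\in\mathcal C$. So for $f=\sum_\xi\hat f(\xi)\varphi_\xi\in\cF_r$,
\[
\pE[f^2]=\sum_{\mathcal C}\Big(\sum_{\xi\in\mathcal C}\hat f(\xi)\,\sigma(\xi+\xi_{\mathcal C})\Big)^2\ge0 .
\]

Finally, fix an edge $e$. For $z\in\F_2^b$, let $\eta_z$ be the boundary of the combination that equals $z$ on $e$ and zero elsewhere. It is derivable, with $\sigma(\eta_z)=(-1)^{\langle z,c_e\rangle}$, and $1_e=\frac1q\sum_z\sigma(\eta_z)\varphi_{\eta_z}$. Let $\|\xi\|\le2r-2$. By $(*)$, either both or neither of $\xi$ and $\xi+\eta_z$ are derivable, and $\sigma(\xi+\eta_z)=\sigma(\xi)\sigma(\eta_z)$. Thus $\pE[1_e\varphi_\xi]=\pE[\varphi_\xi]$, so the solution is perfect.
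\end{proof}

The true optimum is bounded by a union bound.

\begin{lemma}\label{lem:sound}
Let $n_1=n_2=n$, $\Delta=pn$ and $K=\max\{K_1,K_2\}$. With probability at least $1-4^{-n}-e^{-\Delta n/8}$, every labeling of $\Phi$ has value at most $6/q+4\log(2K)/\Delta$.
\end{lemma}
\begin{proof}
By a Chernoff bound, $|E|\ge\Delta n/2$ except with probability $e^{-\Delta n/8}$. Fix the graph and the matrices. Over the choice of the vectors $c_e$, a fixed labeling satisfies each edge independently with probability $1/q$. Let $k=\lceil6|E|/q+2n\log(2K)\rceil$. The labeling satisfies at least $k$ edges with probability at most $(e|E|/(qk))^k\le2^{-k}\le(2K)^{-2n}$. There are at most $K^{2n}$ labelings.
\end{proof}

\subsection{Integrality gaps for Max 2-CSP and Label Cover}

\begin{theorem}\label{thm:gap}
There is an absolute constant $C$ such that for all integers $N\ge2$ and $r\ge1$, each of the following exists, with size at most $N$ and with a perfect $r$-level solution:
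\begin{enumerate}
\item a Max 2-CSP instance in which every labeling has value at most $C(r/N)^{1/4}\log^{3/4}N$;
\item a Label Cover instance in which every labeling has value at most $C(r/N)^{1/6}\log^{5/6}N$.
\end{enumerate}
Whenever the stated bound is less than $1$, a sample of $\Phi(n,n,p,K_1,K_2,q)$ with suitable parameters has these properties with probability at least $0.9$.
\end{theorem}
\begin{proof}
Let $s=\lceil12r\log N\rceil$. For $q=2^b\ge2$ put $\Delta=bq$ and $p=\Delta/n$, with $n$ as below. We apply Lemma \ref{lem:main} with $\lambda=1$.

For Max 2-CSP, let $n=10^5\Delta qs$, and let $K_1=K_2$ be the least power of two that is at least $10^5\Delta q$. Then $n/K_i\le s$, so
\[
\theta=\frac{\Delta q}{n}\cdot s=10^{-5}.
\]
The size is $2nK_1=\Theta(sb^2q^4)$.

For Label Cover, let $n=10^{10}\Delta^2qs$ and $K_2=q$, and let $K_1$ be the least power of two that is at least $10^{10}\Delta^2q$. Then $n/K_1\le s\le n/K_2$, so
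\[
\theta^2=\Big(\frac{\Delta q}{n}\Big)^2\cdot s\cdot\frac nq=10^{-10}.
\]
The size is $2nK_1=\Theta(sb^4q^6)$.

In each case take the largest $b$ for which the size is at most $N$. If there is none, then $N=O(r\log N)$. The stated bound is then at least $1$ for large $C$, and any satisfiable instance of size at most $N$ will do.

Otherwise $L\le2\log N$, so $r\le s/(6L)$. Lemma \ref{lem:main} gives a perfect $r$-level solution with probability at least $0.98$. Since $\log(2K_1)=O(b)$ and $n\ge10^5$, Lemma \ref{lem:sound} shows that every labeling has value $O(1/q)$ with probability at least $0.99$. By the maximality of $b$, and because $b\le\log N$, we have $q^4=\Omega(N/(r\log^3N))$ in the first case and $q^6=\Omega(N/(r\log^5N))$ in the second.
\end{proof}

The next theorem covers general degrees and alphabets. For $\kappa\ge1$, its conditions are exactly the hard sides of the two log-density thresholds.

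\begin{theorem}\label{thm:curve}
Fix $\alpha,\gamma\in(0,1)$ and $\kappa>0$, and put $\mu=\min\{1,\kappa\}$. Let $p=n^{\alpha-1}$, $K=n^{\kappa+o(1)}$ and $q=K^{1-\gamma+o(1)}$, where $K$ and $q$ are powers of two. Consider
\begin{enumerate}
\item the Max 2-CSP instance $\Phi(n,n,p,K,K,q)$, if $\gamma\mu>\alpha$;
\item the Label Cover instance $\Phi(n,n,p,K,q,q)$, if $\gamma\mu>2\alpha$.
\end{enumerate}
With probability $1-o(1)$, the instance has a perfect solution at level $n^{\Omega(1)}$, and every labeling has value $O(1/q+n^{-\alpha}\log n)$.
\end{theorem}
\begin{proof}
The bound on labelings is Lemma \ref{lem:sound}. In Lemma \ref{lem:main} take $\lambda=\mu/\kappa$ and $s=n^\delta$ for a small constant $\delta>0$. Up to factors $n^{o(1)}$, we have $K^\lambda=n^\mu$ and $q^\lambda=n^{\mu(1-\gamma)}$. Moreover $\max\{n/K^\lambda,s\}\le n^{1-\mu+\delta}$, and $\max\{n/q^\lambda,s\}=n^{1-\mu(1-\gamma)}$ when $\delta<\gamma\mu$. This gives $\theta\le n^{\alpha-\gamma\mu+\delta+o(1)}$ in the first case and $\theta^2\le n^{2\alpha-\gamma\mu+\delta+o(1)}$ in the second. So $\theta=o(1)$ for small $\delta$, while $L=O(\log n)$.
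\end{proof}

\subsection{An integrality gap for Red-Blue Set Cover}
The natural $\{0,1\}$ program has a variable $y_S$ for each set $S$ and a variable $z_\rho$ for each red element $\rho$:
\[
\min\sum_\rho z_\rho\quad\text{subject to}\quad
\sum_{S\ni u}y_S\ge1\ \text{ for all blue }u,\qquad
z_\rho\ge y_S\ \text{ for all red }\rho\in S.
\]
As in \cite{Chen15}, the red elements will be pairs (variable, value). A set of red elements is then an assignment of a list of values to each variable.

\begin{theorem}\label{thm:rb}
There is an absolute constant $c>0$ such that for all integers $M\ge2$ and $r\ge1$, some Red-Blue Set Cover instance with at most $M$ sets has an $r$-level integrality gap of at least $c(M/r)^{1/4}/\log^{5/4}M$.
\end{theorem}
\begin{proof}
Let $s=\lceil12(r+2)\log M\rceil$. For $q=2^b\ge2$ put
\[
d=100b,\qquad n_2=10^{10}d^2qs,\qquad n_1=qn_2,\qquad p=d/n_2,\qquad K_2=q,
\]
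and let $K_1$ be the least power of two that is at least $10^{10}d^2q^2$. Sample the Label Cover instance $\Phi(n_1,n_2,p,K_1,q,q)$, with maps $\pi_e$. The blue elements are the vertices of $V_1$, and the red elements are the pairs in $V_2\times\F_2^b$. For each $u\in V_1$ and each label $a$ of $u$, there is a set
\[
S_{u,a}=\{u\}\cup\{(v,\pi_{(u,v)}(a)):(u,v)\in E\}.
\]
There are $n_1K_1=\Theta(sb^4q^4)$ sets. Take the largest $b$ for which this number is at most $M$. If there is none, the claimed gap is below $1$ for small $c$. Otherwise $q^4=\Omega(M/(r\log^5M))$, and it suffices to prove a gap of $q/2$.

\emph{The Lasserre value is at most $n_2$.} With $\lambda=1$ we have $n_1/K_1\le s\le n_2/q$, so $\theta^2=(dq/n_2)^2\cdot s\cdot n_2/q=10^{-10}$. Also $L=\log(n_1^2K_1)\le2\log M$. By Lemma \ref{lem:main}, $\Phi$ has a perfect $(r+2)$-level solution $\pE$ with probability at least $0.98$.

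Substitute $y_{S_{u,a}}=1_{x_u=a}$ and $z_{(v,a')}=1_{x_v=a'}$. The Boolean equations and the equations $\sum_ay_{S_{u,a}}=1$ hold identically, and the objective is identically $n_2$. For an edge $e=(u,v)$, let $y=y_{S_{u,a}}$ and $z=z_{(v,\pi_e(a))}$. Then $y(1-z)$ vanishes whenever $e$ is satisfied, so
\[
z-y=z(1-y)-(1-1_e)\,y(1-z).
\]
For $f\in\cF_r$, perfection gives $\pE[(z-y)f^2]=\pE[(z(1-y)f)^2]\ge0$. So we have an $r$-level solution of value $n_2$.

\emph{The optimum exceeds $qn_2/2$.} Fix a set $R$ of at most $qn_2/2$ red elements, and let $R_v$ be its list at $v$. For fixed $u$ and $a$, the values $\pi_{(u,v)}(a)$ are independent and uniform. So all red elements of $S_{u,a}$ lie in $R$ with probability
\[
\prod_{v\in V_2}\Big(1-p\big(1-|R_v|/q\big)\Big)\le e^{-d/2}.
\]
Since $K_1\le2\cdot10^{14}b^24^b$, we have $K_1e^{-d/2}\le1/4$. Thus $u$ can be covered using only red elements of $R$ with probability at most $1/4$, independently for different $u$. There are at most $2^{n_1}$ choices of $R$. So some $R$ allows every blue element to be covered with probability at most $2^{n_1}4^{-n_1}$.
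\end{proof}

\section{Approximation Algorithm}\label{sec:alg}
We now show that the first part of Theorem \ref{thm:gap} is tight on random constraint graphs. The algorithm uses only local distributions.

A \emph{local solution of order $\ell$} is a family of distributions $\mu_S$ on the labelings of the sets $S$ with $|S|\le\ell$. They must agree on intersections, and each $\mu_S$ must be supported on labelings that satisfy all edges inside $S$. A local solution exists if the instance is satisfiable, or if the $\ell$-level hierarchy has value $1$. When one exists, linear programming finds one in time $N^{O(\ell)}$.

\begin{theorem}\label{thm:alg}
For every $\eps\in(0,1/2)$ there is a constant $C_\eps$ with the following property. Let $p\in(0,1]$ and the integers $K\ge2$ and $1\le r\le n$ depend arbitrarily on $n$, and put
\[
N=2nK,\qquad g=N^\eps(N/r)^{1/4},\qquad\ell=\lceil C_\eps r\log n\rceil .
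\]
With probability $1-o(1)$ over $G\sim G(n,n,p)$, every instance on $G$ that has alphabets of size at most $K$ and a local solution of order $\ell$ has a labeling of value at least $1/(g\log n)$. Such a labeling can be found in time $N^{O(\ell)}$.
\end{theorem}

The algorithm returns the best of the following labelings.
\begin{enumerate}
\item Take a maximal matching of $G$ and satisfy each of its edges.
\item For each set $W$ with $|W|\le\ell-2$ and each value of $x_W$ in the support of $\mu_W$, label the vertices independently according to their marginals conditioned on $x_W$. Derandomize this by conditional expectations.
\end{enumerate}

In this section $n$ is large, and constants in $O(\cdot)$ depend only on $\eps$. Entropy $H$ and mutual information $I$ refer to the local distributions. Put $\Gamma=\log g$. Call an edge $(u,v)$ \emph{light for $W$} if $I(x_u;x_v\mid x_W)\le\Gamma$.

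\begin{lemma}\label{lem:round}
If a fraction $\eta$ of the edges are light for $W$, then Step 2 finds a labeling of value at least $\eta/g$.
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $(x_u,x_v)$ given a value of $x_W$, with marginals $\nu_u$ and $\nu_v$. It is supported on satisfying pairs. By Jensen's inequality, independent labels satisfy the edge with probability at least
\[
\E_{(a,a')\sim\nu}\Big[\frac{\nu_u(a)\nu_v(a')}{\nu(a,a')}\Big]\ge2^{-D(\nu\,\|\,\nu_u\times\nu_v)} .
\]
Averaging over $x_W\sim\mu_W$ and using Jensen's inequality again gives at least $2^{-I(x_u;x_v\mid x_W)}$. Now sum over the light edges.
\end{proof}

If $K\le g$, every edge is light and we are done. So assume $K>g$, and define
\[
t=\frac{\log K}{\Gamma}>1,\qquad\beta=\max\Big\{1,\frac{\log(n/r)}{\Gamma}\Big\},\qquad J=\lceil7/\eps\rceil .
\]
Since $\Gamma\le\log N$, we have $\log K+\log(n/r)\le4\Gamma-4\eps\log N\le(4-4\eps)\Gamma$. Hence $t,\beta\le4$. Moreover
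\begin{equation}\label{eq:amgm}
(\beta-1)(t-1)\le1-2\eps .
\end{equation}
This is trivial if $\beta=1$. Otherwise $\beta+t\le4-4\eps$, so the product is at most $(1-2\eps)^2$.

Let $T$ be the following caterpillar. Its spine is a path $u_0,\dots,u_h$ with $h=\lceil J(\beta-1)\rceil$. For $j=0,\dots,J$, a leaf $z_j$ is attached to $u_{\lceil j(\beta-1)\rceil}$. The tree $T$ has at most $4J+2$ vertices.

\begin{lemma}\label{lem:tree}
The caterpillar $T$ has the following two properties.
\begin{enumerate}
\item A subtree that contains $k+1$ of the leaves $z_j$ has at least $\beta k$ edges.
\item Let $(x_\tau)_{\tau\in T}$ and $w$ be jointly distributed, with each $x_\tau$ taking at most $K$ values. Suppose that $I(x_\tau;x_{\tau'}\mid w)>\Gamma$ for every edge $\tau\tau'$ of $T$. Then for some $1\le j\le J$,
\[
I(x_{z_j};x_{z_0},\dots,x_{z_{j-1}}\mid w)>\eps\Gamma .
\]
\end{enumerate}
\end{lemma}
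\begin{proof}
For the first property let $k\ge1$. The subtree contains $k+1$ pendant edges. The smallest and largest indices of its leaves differ by at least $k$, so it also contains at least $k(\beta-1)-1$ edges of the spine.

For the second, suppose that no such $j$ exists. We condition on $w$ throughout and omit it from the notation. By the chain rule,
\[
H(x_{z_0},\dots,x_{z_J})\ge\sum_jH(x_{z_j})-J\eps\Gamma .
\]
On the other hand, reveal the spine from $u_0$ to $u_h$ and then the leaves. The first vertex costs at most $t\Gamma$. Every later vertex $\tau$ costs at most $H(x_\tau)-\Gamma$, because one of its neighbors is already known. Therefore
\[
H(x_{z_0},\dots,x_{z_J})\le t\Gamma+h(t-1)\Gamma+\sum_jH(x_{z_j})-(J+1)\Gamma .
\]
Compare the two bounds, using $h\le J(\beta-1)+1$ and \eqref{eq:amgm}:
\[
J+1-J\eps\le t+h(t-1)\le2t-1+J(1-2\eps).
\]
This gives $J\eps\le2t-2\le6$, which contradicts the choice of $J$.
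\end{proof}

To find a useful copy of $T$ in $G$, we plant one and show that the planting is hard to notice.

\begin{lemma}\label{lem:plant}
Let $T'$ be a forest. For its vertices $\tau$, let $U_\tau$ be disjoint nonempty sets of vertices, each within one side, with adjacent $\tau$ on opposite sides. Choose $\phi(\tau)\in U_\tau$ uniformly and independently, and add the edges $\phi(T')$ to a sample of $G(n,n,p)$. The likelihood ratio $\Lambda$ of the resulting graph with respect to $G(n,n,p)$ satisfies
\[
\E[\Lambda^2]\le\sum_{F\subseteq E(T')}\omega(F),\qquad\text{where }\ \omega(F)=p^{-|F|}\prod_{\tau\in V(F)}\frac1{|U_\tau|}.
\]
Here $V(F)$ is the set of endpoints of $F$. The weight $\omega$ is multiplicative over the components of $F$.
\end{lemma}
\begin{proof}
We have $\Lambda=\E_\phi\prod_{e}(1_{\phi(e)\in E}/p)$. Let $\phi'$ be an independent copy of $\phi$. The sets $U_\tau$ are disjoint, so $\phi(e)=\phi'(e')$ is possible only if $e=e'$. Hence
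\[
\E[\Lambda^2]=\E_{\phi,\phi'}\prod_e\Big(1+(1/p-1)1_{\phi(e)=\phi'(e)}\Big).
\]
Expand the product. The maps $\phi$ and $\phi'$ agree on $V(F)$ with probability $\prod_{\tau\in V(F)}1/|U_\tau|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $\Delta=pn$, and note that $g\ge n^\eps$. If $\Delta<g$, then with probability $1-o(1)$ all degrees are at most $2g$, and Step 1 gives value at least $1/(4g)$. So assume $\Delta\ge g$.

Let $n'=\lfloor n/(4J+2)\rfloor$ and $R=\lceil\log n\rceil$, and take $C_\eps$ large enough that $\ell\ge RJr+4J+4$. If $r>n'$, then $\ell\ge2n+2$. Step 2 with $W=V_1\cup V_2$ then satisfies every edge. So assume $r\le n'$.

Call $G$ \emph{bad} if some instance on $G$ has a local solution of order $\ell$ in which, for every $W$ with $|W|\le\ell-2$, fewer than $|E|/\log n$ edges are light. By Lemma \ref{lem:round}, it suffices to show that $G$ is bad with probability $o(1)$. For each bad $G$, fix such an instance and such a local solution.

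\emph{Choosing $W$.} Fix disjoint sets $V_\tau$ of size $n'$ for $\tau\in T$, placed on the two sides according to the bipartition of $T$. For $0\le j<J$, let $Z_j$ be a uniformly random $r$-subset of $V_{z_j}$, chosen independently, and let $Z=\bigcup_jZ_j$. Let $Z^{1},\dots,Z^{R}$ be independent copies of $Z$, and let $W_i$ be the union of the first $i$ copies. For every vertex $v$, the chain rule gives
\[
\sum_{i=0}^{R-1}I(x_v;x_{Z^{i+1}}\mid x_{W_i})=I(x_v;x_{W_R})\le\log K .
\]
By averaging, for each bad $G$ we can fix a set $W$ of size at most $(R-1)Jr$ such that
\begin{equation}\label{eq:W}
\sum_{j=1}^J\ \E_{Z}\,\E_{v\in V_{z_j}}\ I(x_v;x_Z\mid x_W)\le\frac{J\log K}{R}\le\frac{4J\Gamma}{R}.
\end{equation}

\emph{The planted experiment.} Sample $Z_0,\dots,Z_{J-1}$ as above. Choose $\phi(z_j)$ uniformly from $Z_j$ for $j<J$. Choose $\phi(\tau)$ uniformly from $V_\tau$ for every other $\tau\in T$. Let $G$ be a sample of $G(n,n,p)$ with the edges $\phi(T)$ added. Write $\mathbb P$ for probability in this experiment. For each edge $e$ of $T$ and each $1\le j\le J$, define the events
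\begin{align*}
\mathcal L_e&:\quad G\text{ is bad and }\phi(e)\text{ is light for }W,\\
\mathcal C_j&:\quad G\text{ is bad and }I(x_{\phi(z_j)};x_{Z_0\cup\dots\cup Z_{j-1}}\mid x_W)>\eps\Gamma .
\end{align*}
Suppose that $G$ is bad and no $\mathcal L_e$ occurs. The second part of Lemma \ref{lem:tree} then applies to the local distribution on $W\cup\phi(T)$. Since $\phi(z_i)\in Z_i$ for $i<J$, some $\mathcal C_j$ occurs. Thus
\begin{equation}\label{eq:cover}
\mathbb P[G\text{ is bad}]\le\sum_e\mathbb P[\mathcal L_e]+\sum_j\mathbb P[\mathcal C_j].
\end{equation}
We bound each term by comparing $\mathbb P$ with a simpler law $\mathbb Q$. If $\Lambda$ is the likelihood ratio, the Cauchy--Schwarz inequality gives $\mathbb P[\mathcal A]\le(\E_{\mathbb Q}[\Lambda^2]\,\mathbb Q[\mathcal A])^{1/2}$.

\emph{The events $\mathcal C_j$.} This event depends only on $G$ and on the data $(Z_0,\dots,Z_{j-1},\phi(z_j))$. Under $\mathbb Q$, let the data have the same law as under $\mathbb P$, and let $G\sim G(n,n,p)$ be independent of it. By \eqref{eq:W} and Markov's inequality, $\mathbb Q[\mathcal C_j]\le4J/(\eps R)=o(1)$.

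Given the data, $\mathbb P$ is the planting of Lemma \ref{lem:plant} with $U_{z_i}=Z_i$ for $i<j$, $U_{z_j}=\{\phi(z_j)\}$, and $U_\tau=V_\tau$ otherwise. Let $F$ be a subtree with $m\ge1$ edges. Suppose it contains $k+1\ge1$ of the leaves $z_0,\dots,z_j$. At least $k$ of these have $|U_\tau|=r$, and the other $m-k$ vertices of $F$ have $|U_\tau|=n'$. By the first part of Lemma \ref{lem:tree},
\[
\omega(F)\le\Big(\frac n\Delta\Big)^mr^{-k}(n')^{-(m-k)}=O\big(\Delta^{-m}(n/r)^k\big)=O\big(g^{\beta k-m}\big)=O(1).
\]
If $F$ contains none of these leaves, then $\omega(F)=(n/\Delta)^m(n')^{-m-1}=O(1/n)$. Since $T$ has constant size, $\E_{\mathbb Q}[\Lambda^2]=O(1)$. Hence $\mathbb P[\mathcal C_j]=o(1)$.

\emph{The events $\mathcal L_e$.} Let $e=\tau\tau'$. This event depends only on $G$ and $\phi(e)$. Under $\mathbb Q$, choose $\phi(e)$ uniformly from $V_\tau\times V_{\tau'}$, and add only this edge to $G(n,n,p)$. A bad graph has fewer than $|E|/\log n$ light edges, so
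\[
\mathbb Q[\mathcal L_e]\le\frac1{p(n')^2}\cdot\frac{pn^2}{\log n}=o(1).
\]
Given $\phi(e)$, the law $\mathbb P$ plants in addition the forest $T-e$, with $U_\tau$ and $U_{\tau'}$ singletons and $U_{\tau''}=V_{\tau''}$ for every other $\tau''$. This planting never uses the pair $\phi(e)$, so Lemma \ref{lem:plant} applies. A subtree of $T-e$ with $m$ edges contains at most one of $\tau,\tau'$. Its weight is therefore at most $(n/\Delta)^m(n')^{-m}=O(1)$. Hence $\E_{\mathbb Q}[\Lambda^2]=O(1)$ and $\mathbb P[\mathcal L_e]=o(1)$.

\emph{Removing the planting.} By \eqref{eq:cover}, $\mathbb P[G\text{ is bad}]=o(1)$. Under $\mathbb P$, the graph alone is the planting of Lemma \ref{lem:plant} with $U_\tau=V_\tau$ for all $\tau$. Every nonempty $F$ then has $\omega(F)=O(1/n)$, so $\E[\Lambda^2]=1+O(1/n)$. The planted graph is thus within total variation distance $O(n^{-1/2})$ of $G(n,n,p)$. Therefore $G(n,n,p)$ is bad with probability $o(1)$.
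\end{proof}

\end{document}
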